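\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ac}{\mathrm{ac}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title[Band edges of the decaying Anderson model]{Band edges and dispersive decay for the Anderson model with a decaying potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the half-line discrete Schr\"odinger operator with potential $\lambda n^{-\alpha}\omega_n$, where the $\omega_n$ are bounded, centered and i.i.d. For $\alpha>1/2$ its spectrum in $(-2,2)$ is known to be purely absolutely continuous. We show that the threshold for dispersion is $\alpha=3/2$. Above it, the free dispersive estimate holds almost surely. Below it, the averaged return probability of the absolutely continuous part is $\exp(-(\log T)^{4\alpha/(3+2\alpha)+o(1)})$, so there is no power-law decay at all.

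For $1/2<\alpha<3/2$ we also find the behavior of the spectral density at the band edges. At energy $2\cos k$ it equals $\exp(-(Q+o(1))k^{1-3/(2\alpha)})$ for most small $k$, with an explicit constant $Q$, and it has peaks as high as the reciprocal of this value. In this range the Szeg\H o condition holds if and only if $\alpha>3/4$.
\end{abstract}

\maketitle

\section{Introduction}

A bounded real sequence $(V_n)_{n=1}^\infty$ defines a Schr\"odinger operator on $\ell^2(\mathbb N)$ by
\[
(Hu)_n=u_{n+1}+u_{n-1}+V_nu_n,\qquad u_0=0.
\]
We write $\mu$ for the spectral measure of $\delta_1$, $f$ for the density of its absolutely continuous part, and $P_\ac$ for the projection onto the absolutely continuous subspace. If $p_0,p_1,\dots$ are the orthonormal polynomials of $\mu$, then $u_n=p_{n-1}(E)$ solves
\begin{equation}\label{eigen}
u_{n+1}+u_{n-1}+V_nu_n=Eu_n .
\end{equation}

When $V=0$, we have $f(2\cos k)=\pi^{-1}\sin k$, and the evolution obeys the dispersive estimate
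\begin{equation}\label{disp}
\lVert e^{-itH}P_\ac\rVert_{\ell^1\to\ell^\infty}\le C\lvert t\rvert^{-1/3},
\end{equation}
compare \cite{SK}. On the whole line, this estimate was extended to rapidly decaying potentials by Pelinovsky--Stefanov \cite{PS}. Egorova--Kopylova--Teschl \cite{EKT} extended it to potentials with $\sum\lvert nV_n\rvert<\infty$ and no threshold resonance.

This paper concerns the decaying Anderson model
\begin{equation}\label{model}
V_n=\lambda n^{-\alpha}\omega_n,\qquad \lambda>0,
\end{equation}
where the $\omega_n$ are bounded i.i.d.\ random variables with mean $0$ and variance $1$. No regularity of their law is assumed. The model goes back to Simon \cite{Simon} and Delyon--Simon--Souillard \cite{DSS}, and its spectral type is completely understood \cite{KU,KLS}. Almost surely, the spectrum in $(-2,2)$ is pure point for $\alpha<1/2$ and purely absolutely continuous for $\alpha>1/2$. For results on transport, see \cite{GKT} and the survey \cite{BMT}. In higher dimensions, randomness is known to give scattering for slowly decaying potentials \cite{Bourgain,RS}.

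The one-dimensional estimates in these works are made on compact subsets of $(-2,2)$, and they degenerate at $\pm2$. They therefore leave two questions open when $\alpha>1/2$. How does $\mu$ behave at the band edges? For which $\alpha$ does the absolutely continuous part disperse? The first moment condition requires $\alpha>2$, while the spectral type suggests that $\alpha>1/2$ might be enough. We answer both questions for all $\alpha\ne3/2$.

For nonrandom monotone potentials, the first question was answered by Kreimer--Last--Simon \cite{KrLS}, and Lukic \cite{Lukic} extended this to eventually monotone Jacobi parameters. In that setting $-\frac12\log f$ is, to leading order, the sum of the local growth rates of solutions up to a turning point. For \eqref{model}, the local growth rate will be the Lyapunov exponent of a white noise potential \cite{FL,Halperin,DG},
\begin{equation}\label{Lambda}
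\Lambda(y)=\frac{\int_0^\infty t^{1/2}e^{-yt-t^3/12}\,dt}{2\int_0^\infty t^{-1/2}e^{-yt-t^3/12}\,dt}.
\end{equation}
This function is positive, continuous and decreasing, and $4y\Lambda(y)\to1$ as $y\to\infty$. For $1/2<\alpha<3/2$ we set
\[
\kappa=\frac{3-2\alpha}{2\alpha},\qquad
\nu=\frac{2(3-2\alpha)}{3+2\alpha},\qquad
Q=\frac3{2\alpha}\left(\frac{\lambda^2}2\right)^{\frac1{2\alpha}}\int_0^\infty y^{\frac\kappa2-1}\Lambda(y)\,dy .
\]
Note that $0<\nu<\kappa<2$, $\nu<1$ and $0<Q<\infty$. We state the results at the edge $2$. Conjugation by $(-1)^n$ replaces $H$ by $-H$ and $\omega_n$ by $-\omega_n$, so the same results hold at $-2$.

Our first theorem describes the spectral density.

\begin{thm}\label{thm1}
Let $1/2<\alpha<3/2$. Almost surely, $f$ is continuous and positive on $(-2,2)$, and the following hold.
\begin{enumerate}[(a)]
\item For each $\epsilon>0$ there is $c>0$ such that, for all small $h$, the set
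\[
\{k\in(0,h):\lvert k^\kappa\log f(2\cos k)+Q\rvert>\epsilon\}
\]
has Lebesgue measure at most $\exp(-ch^{-\kappa})$.
\item We have
\[
\liminf_{k\downarrow0}k^\kappa\log f(2\cos k)=-Q,\qquad
\limsup_{k\downarrow0}k^\kappa\log f(2\cos k)=Q.
\]
\end{enumerate}
\end{thm}

The peaks in (b) come from resonances. They carry nearly all of the mass near the edge, as the next theorem shows, since $\nu<\kappa$.

\begin{thm}\label{thm2}
Let $1/2<\alpha<3/2$. Almost surely,
\[
\mu((2\cos h,2))=\exp\left(-h^{-\nu+o(1)}\right),\qquad h\downarrow0.
\]
\end{thm}

\begin{cor}\label{cor}
Let $1/2<\alpha<3/2$. Almost surely, $f\notin L^p(-2,2)$ for every $p>1$. The Szeg\H o condition
\[
\int_{-2}^2\frac{\log f(E)}{\sqrt{4-E^2}}\,dE>-\infty
\]
holds almost surely if $\alpha>3/4$ and fails almost surely if $\alpha\le3/4$.
\end{cor}

For comparison, the general results of Killip--Simon \cite{KS} give the Szeg\H o condition when $V\in\ell^1$, that is, for $\alpha>1$. For $\alpha>1/2$ they give only its weaker form, with the weight $\sqrt{4-E^2}$.

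Our last theorem answers the dynamical question. Define the averaged return probability
\[
R(T)=\frac1T\int_0^T\lvert\langle\delta_1,e^{-itH}P_\ac\delta_1\rangle\rvert^2\,dt .
\]

\begin{thm}\label{thm3}
\begin{enumerate}[(a)]
\item If $\alpha>3/2$, then \eqref{disp} holds almost surely, with a random constant $C$.
\item If $1/2<\alpha<3/2$, then almost surely
\[
R(T)=\exp\left(-(\log T)^{\frac{4\alpha}{3+2\alpha}+o(1)}\right),\qquad T\to\infty .
\]
\end{enumerate}
\end{thm}

\begin{remark}
\begin{enumerate}[(a)]
\item Since $4\alpha/(3+2\alpha)<1$, in case (b) the function $\langle\delta_1,e^{-itH}P_\ac\delta_1\rangle$ is not in $L^q(\mathbb R)$ for any $q<\infty$. This rules out every power-law dispersive or local decay estimate for $e^{-itH}P_\ac$, and every global Strichartz estimate with a finite time exponent.
\item The exponent in Theorem~\ref{thm1}(a) is the one found in \cite{KrLS,Lukic} for the monotone potential $-n^{-4\alpha/3}$. That potential has no exceptional energies.
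\item The value $\alpha=3/2$ was identified by Han \cite{Han} as the critical one for the edge scaling limit of the $n\times n$ matrices with potential $n^{-\alpha}\omega_j$. Our arguments do not cover $\alpha=3/2$, and we leave that case open.
\end{enumerate}
\end{remark}

As in \cite{KrLS,Lukic}, we compute $f$ from the growth of solutions by a formula of Carmona type \cite{Carmona}, treating separately the sites before and after the turning point. Here the turning point spreads over a region of sites of order $k^{-3/(2\alpha)}$. We use the martingale form of Pr\"ufer variables from \cite{KLS}, and a diffusion limit for transfer matrices of the kind used in \cite{KVV,Han}. For stationary weak disorder, the band edge scaling of the Lyapunov exponent was proved by Sadel--Schulz-Baldes \cite{SS}. The main additional work is in Sections~\ref{sec4} and \ref{sec5}, where we locate the resonances and estimate their widths.

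\section{Transfer matrices near the band edge}

Until Section~\ref{sec6} we assume $1/2<\alpha<3/2$. Constants $c,C$ are positive and deterministic, and may depend on parameters fixed earlier. We write $x\asymp y$ for $cy\le x\le Cy$, and we call $h$ dyadic if it is a power of $1/2$. Put
\[
s_n=(\lambda^2/2)^{1/3}n^{-2\alpha/3},\qquad b=1-\frac{2\alpha}3,\qquad\beta=\frac{2\alpha-1}4,
\]
so that $\E V_n^2=2s_n^3$ and $\sum_{j\le n}s_j\asymp n^b$. Let
\[
S(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
A(E)=\begin{pmatrix}E&-1\\1&0\end{pmatrix},\qquad
A_n(E)=S(-V_n)A(E).
\]
We write $T_{n,m}=A_n\cdots A_{m+1}$ and $X_n=T_{n,0}e_1=(p_n,p_{n-1})^t$.

\begin{lemma}\label{lempert}
Let $Z_1,\dots,Z_n$ be matrices with $\lVert Z_j\cdots Z_{i+1}\rVert\le De^{\gamma_{i+1}+\dots+\gamma_j}$ for $0\le i\le j\le n$, where all $\gamma_j\ge0$. If $d=\sum_j\lVert Z_j'-Z_j\rVert$, then
\[
\lVert Z_n'\cdots Z_1'-Z_n\cdots Z_1\rVert\le De^{\gamma_1+\dots+\gamma_n}(e^{Dd}-1).
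\]
\end{lemma}

\begin{proof}
Expand the product of the matrices $Z_j+(Z_j'-Z_j)$. A term with $l$ differences contains $l+1$ unperturbed products, and we apply the hypothesis to each of them.
\end{proof}

For $0<q<\pi$, define
\[
W_q=\frac1{\sqrt{\sin q}}\begin{pmatrix}0&\sin q\\1&-\cos q\end{pmatrix}.
\]
Then $\det W_q=-1$ and $\lVert W_q^{\pm1}\rVert\le2/\sqrt{\sin q}$. The matrix $W_qA(2\cos q)W_q^{-1}$ is a rotation, and
\[
W_qS(t)W_q^{-1}=\begin{pmatrix}1&0\\t/\sin q&1\end{pmatrix}.
\]
For $0\le k\le1$ and $E=2\cos k$, we let the parameter $q$ depend on the site:
\[
q_n=\min\{1,\max(k,s_n)\},\qquad q_0=q_1,\qquad\rho_n=\frac{s_n^3}{\max(k,s_n)^2}.
\]
Set $B_{n,m}=W_{q_n}T_{n,m}(E)W_{q_m}^{-1}$ and $B_n=B_{n,n-1}$. These matrices have determinant one.

\begin{lemma}\label{lemstep}
For every unit vector $w$ and either sign,
\begin{equation}\label{step}
\log\lvert B_n^{\pm1}w\rvert=\omega_n\xi_n(w)+\zeta_n(w,\omega_n),\qquad \xi_n^2\le C\rho_n,\quad\lvert\zeta_n\rvert\le C\rho_n .
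\end{equation}
Consequently, with $\rho=\sum_{m<j\le n}\rho_j$ and $x>0$,
\begin{equation}\label{azuma}
\PP\left(\max_{m\le j\le n}\bigl\lvert\log\lvert B_{j,m}w\rvert\bigr\rvert>C\rho+x\right)\le2e^{-cx^2/\rho}.
\end{equation}
The same holds for $k\in(0,\pi)$ with $q_n=k$ and $\rho_n=s_n^3/\sin^2k$, at sites where $\rho_n\le1$.
\end{lemma}

\begin{proof}
We have $A_n(E)=S(E-2\cos q_n-V_n)A(2\cos q_n)$. So $B_n$ is the product of a lower triangular shear, a rotation, and $W_{q_n}W_{q_{n-1}}^{-1}$. The parameter of the shear is
\[
t=\frac{E-2\cos q_n-V_n}{\sin q_n}=-\frac{V_n}{\sin q_n}+O(\rho_n),\qquad\frac{V_n^2}{\sin^2q_n}\le C\rho_n .
\]
The shear changes the logarithm of the length of a unit vector $v$ by $tv_1v_2+O(t^2)$. The factor $W_{q_n}W_{q_{n-1}}^{-1}$ is the identity if $s_{n-1}\le k$. Otherwise it is $I+O(1/n)$, and $1/n\le Cs_n\le C\rho_n$. This proves \eqref{step}, for either sign, and the argument also covers constant $q_n=k$. Summing along an orbit, the terms $\omega_j\xi_j$ are martingale differences, so Azuma's inequality gives \eqref{azuma}.
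\end{proof}

The next lemma reduces the study of $f$ to polynomially many sites.

\begin{lemma}\label{lemtail}
Almost surely, $\mu$ is purely absolutely continuous on $(-2,2)$ with a continuous positive density. Moreover, if $N$ is a large power of $2$ and $N^{-\beta}\le k\le\pi-N^{-\beta}$, then
\begin{equation}\label{carmona}
\log f(2\cos k)=-2\log\lvert X_N(2\cos k)\rvert+O(\log N).
\end{equation}
\end{lemma}

\begin{proof}
For such $k$, use $q_n=k$ in Lemma~\ref{lemstep}. Then $\sum_{N<j\le2N}\rho_j\le CN^{-2\beta}$. Apply \eqref{azuma} with $x=N^{-\beta/2}$ and $w=e_1,e_2$. A matrix of determinant one whose columns have length at most $e^{2x}$ has norm at most $1+C\sqrt x$. By a union bound and the Borel--Cantelli lemma, almost surely for large $N$,
\begin{equation}\label{tail}
\lVert W_kT_{n,m}(2\cos k)W_k^{-1}\rVert\le1+CN^{-\beta/4},\qquad N\le m\le n\le2N,
\end{equation}
for all admissible $k\in N^{-10}\mathbb Z$. At these points $\lVert T_{n,m}\rVert\le N$. By Lemma~\ref{lempert}, changing $k$ by at most $N^{-10}$ changes $T_{n,m}$ by $O(N^{-7})$. So \eqref{tail} holds for all admissible $k$. It also holds for the inverse matrices, which have the same norms. Hence $\log\lvert W_kX_n\rvert$ converges locally uniformly on $(0,\pi)$, and its limit differs from $\log\lvert W_kX_N\rvert$ by $O(N^{-\beta/4})$.

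If $V$ is replaced by zero beyond site $n$, the spectral measure on $(-2,2)$ is absolutely continuous, with density
\begin{equation}\label{truncated}
\frac{\sin k}{\pi\lvert p_n-e^{ik}p_{n-1}\rvert^2}=\frac1{\pi\lvert W_kX_n\rvert^2}.
\end{equation}
This classical formula follows by computing the Weyl function from the solution that equals $e^{ikj}$ for $j\ge n$. The truncated measures converge weakly to $\mu$, and the lemma follows.
\end{proof}

\section{The white noise limit}

For $y\ge0$, let $M_x$ be the fundamental matrix of the system
\begin{equation}\label{sde}
d\psi=\varphi\,dx,\qquad d\varphi=-y\psi\,dx-\sqrt2\,\psi\,d\mathcal W_x,
\end{equation}
where $\mathcal W$ is a standard Brownian motion. We have $\det M_x=1$. By reversal of $x$, the matrix $M_L^{-1}$ has the same law as the conjugate of $M_L$ by $\operatorname{diag}(1,-1)$.

\begin{lemma}\label{lemblock}
If $m\to\infty$ and $k^2/s_m^2\to y\in[0,\infty)$, then the process $x\mapsto B_{m+\lfloor x/s_m\rfloor,m}$ converges in law, locally uniformly in $x$, to $D_yM_xD_y^{-1}$. Here $D_y=\operatorname{diag}(1,1/\max(1,\sqrt y))$. For bounded $x$, all moments of the norms are uniformly bounded.
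\end{lemma}

\begin{proof}
Write $s=s_m$. Since $1/s=o(m)$, we have $s_j/s\to1$ for $0\le j-m\le L/s$. In the variables $\psi_j=u_j$ and $\varphi_j=(u_{j+1}-u_j)/s$, equation \eqref{eigen} reads
\[
\psi_j=\psi_{j-1}+s\varphi_{j-1},\qquad
\varphi_j=\varphi_{j-1}-\left((y+o(1))s+(\sqrt2+o(1))\sqrt s\,\omega_j\right)\psi_j .
\]
This is an Euler scheme for \eqref{sde} with step $s$ and bounded independent innovations. It converges by the diffusion approximation theorem \cite[Theorem 7.4.1]{EK}. Also
\[
W_{q_j}(u_{j+1},u_j)^t=\sqrt{q_m}\,(D_y+o(1))(\psi_j,\varphi_j)^t,
\]
which identifies the limit. The moment bounds follow from \eqref{azuma}.
\end{proof}

The Lyapunov exponent of \eqref{sde} is classical \cite{FL,Halperin,DG}. We include a proof because we need uniformity in the initial vector.

\begin{lemma}\label{lemlyap}
As $L\to\infty$, we have $\E\lvert L^{-1}\log\lvert M_Lw\rvert-\Lambda(y)\rvert\to0$, uniformly in unit vectors $w$ and in $y$ in compact sets.
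\end{lemma}

\begin{proof}
The direction of $M_xw$ is a diffusion on the projective line with smooth coefficients. In the coordinate $z=\varphi/\psi$ its generator is $\mathcal G=\partial_z^2-(y+z^2)\partial_z$. The function
\[
\varpi(z)=\int_0^\infty e^{-yt-t(z-t/2)^2-t^3/12}\,dt
\]
solves $\varpi'+(y+z^2)\varpi=1$ and is $O(z^{-2})$. Hence
\begin{equation}\label{parts}
\int_{-r}^r(\mathcal Gg)\varpi\,dz=\bigl[g'\varpi-g\bigr]_{-r}^r .
\end{equation}
In particular, $\varpi\,dz$ annihilates $\mathcal Gg$ for every smooth $g$ on the projective line.

Up to a constant factor, it is the only finite measure that does so. Indeed, on $\mathbb R$ such a measure solves the same first order equation with a constant right side, and the homogeneous solution $e^{-yz-z^3/3}$ is not integrable. An atom at $\infty$ is impossible, because $\mathcal G$ reduces there to a nonzero first order operator.

By It\^o's formula, $L^{-1}\int_0^L\mathcal Gg\,dx\to0$ in mean square along the diffusion. So for any sequences $L_j\to\infty$, $y_j\to y$ and $w_j$, the occupation measures converge in probability to the normalization of $\varpi\,dz$.

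Again by It\^o's formula, $\log\lvert M_Lw\rvert$ is the sum of $\int_0^LF\,dx$ and a martingale of variance $O(L)$, where $F=z+\frac12\mathcal G\log(1+z^2)$. The function $F$ is continuous on the projective line, jointly with $y$. By \eqref{parts} and a Gaussian integration in $z$,
\[
\int F\varpi\,dz=\lim_{r\to\infty}\int_{-r}^rz\varpi\,dz=\frac{\sqrt\pi}2\int_0^\infty t^{1/2}e^{-yt-t^3/12}\,dt=\Lambda(y)\int\varpi\,dz .\qedhere
\]
\end{proof}

We identify the projective line with $\mathbb R/\pi\mathbb Z$ and write $\lvert I\rvert$ for the length of an arc. The action of $U\in\mathrm{SL}(2,\mathbb R)$ has derivative $\lvert Uw\rvert^{-2}$ at the direction of a unit vector $w$. Negative moments are a standard tool for products of random matrices \cite{BL}. We will need the exact exponent at which they stop decaying.

\begin{lemma}\label{lemmoments}
Let $y=0$.
\begin{enumerate}[(a)]
\item Uniformly in unit vectors $w$, as $L\to\infty$, the moment $\E\lvert M_Lw\rvert^{-2\sigma}$ tends to $0$ if $0<\sigma<1$ and to $\infty$ if $\sigma>1$.
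\item For $r_0\in(0,\pi)$ there is $c>0$ with the following property. For every $r_1>0$ and all large $L$, each arc $I$ of length $r_0$ satisfies $\PP(\lvert M_LI\rvert>\pi-r_1)\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider
\[
G(\psi,\varphi)=\int_0^\infty\exp\left(-\varphi^2r-\varphi\psi^3r^2-\tfrac13\psi^6r^3\right)dr .
\]
It is smooth and positive on $\mathbb R^2\setminus\{0\}$. The substitution $t=\psi^2r$ gives $G=\psi^{-2}\varpi(-\varphi/\psi)$ for $\psi\ne0$. Thus $G$ is homogeneous of degree $-2$, and the equation for $\varpi$ gives $(\varphi\partial_\psi+\psi^2\partial_\varphi^2)G=0$. Since $G(M_xw)\le C\lVert M_x\rVert^2$, the process $G(M_xw)$ is a martingale.

So $Y=G(M_Lw)/G(w)\asymp\lvert M_Lw\rvert^{-2}$ has mean one. By Lemma~\ref{lemlyap}, $Y\to0$ in probability, uniformly in $w$. For $\sigma<1$, uniform integrability gives $\E Y^\sigma\to0$. For $\sigma>1$, H\"older's inequality gives
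\[
\tfrac12\le(\E Y^\sigma)^{1/\sigma}\,\PP(Y>\tfrac12)^{1-1/\sigma},
\]
so $\E Y^\sigma\to\infty$. This proves (a).

Let $\mathfrak m$ be the probability measure on the projective line with density proportional to $G$. By a change of variables and the martingale property, $\E\,\mathfrak m(M_LI)=\mathfrak m(I)\ge cr_0$. If $w,w'$ are the endpoints of $I$, then
\[
\sin\lvert M_LI\rvert=\frac{\sin r_0}{\lvert M_Lw\rvert\lvert M_Lw'\rvert},
\]
which tends to $0$ in probability. So $M_LI$ is either very short or almost the whole projective line, and (b) follows.
\end{proof}

The total growth predicted by the local Lyapunov exponents is
\[
\Gamma_{n,m}(k)=\sum_{m<j\le n}s_j\Lambda(k^2/s_j^2).
\]
The summand is decreasing in $j$ and is comparable to $\rho_j$. Comparing with an integral and substituting $y=k^2/s_j^2$, we find
\begin{equation}\label{Gamma}
\Gamma_{N,0}(k)=\tfrac12Qk^{-\kappa}+O(1),\qquad N\ge k^{-1/\beta}.
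\end{equation}

\begin{prop}\label{propLD}
For $\epsilon>0$ there is $c>0$ such that, for all small $k>0$, all $0\le m\le n$, every unit vector $w$ and either sign,
\[
\PP\left(\bigl\lvert\log\lvert T_{n,m}(2\cos k)^{\pm1}w\rvert-\Gamma_{n,m}(k)\bigr\rvert>\epsilon k^{-\kappa}\right)\le\exp(-ck^{-\kappa}).
\]
\end{prop}

\begin{proof}
Replacing $T_{n,m}$ by $B_{n,m}$ changes the logarithm by $O(\log(1/k))$. We treat the sign $+$; for the sign $-$, the same proof runs through the sites in decreasing order. Sum \eqref{step} along the orbit of $w$. Since $\sum_j\rho_j\le Ck^{-\kappa}$, Azuma's inequality shows that $\lvert\sum\omega_j\xi_j\rvert\le\epsilon k^{-\kappa}/4$ outside an event of probability $\exp(-ck^{-\kappa})$. It remains to compare $\sum\zeta_j$ with $\Gamma_{n,m}$.

Let $n_*=k^{-3/(2\alpha)}$. The sites outside $[\vartheta n_*,n_*/\vartheta]$ contribute at most $C(\vartheta^b+\vartheta^{2\alpha-1})k^{-\kappa}$ to $\sum\rho_j$, hence to both sums. Fix $\vartheta$ so that this is at most $\epsilon k^{-\kappa}/8$. On the remaining sites, $k^2/s_j^2$ stays in a compact subset of $(0,\infty)$.

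Divide those sites into consecutive blocks $(i,i+\lceil L/s_i\rceil]$ and one incomplete block, which contributes $O(L)$. There are at most $C_\vartheta k^{-\kappa}/L$ blocks. The sum of the $\zeta_j$ over a block is bounded by $C_\vartheta L$. Its conditional expectation given the earlier blocks equals the expected logarithmic growth over the block.

Let $\epsilon'>0$. By Lemmas~\ref{lemblock} and \ref{lemlyap}, we can fix $L$ so that, for small $k$, this expectation is within $\epsilon'L$ of $L\Lambda(k^2/s_i^2)$, whatever the incoming vector. The contribution of the block to $\Gamma_{n,m}$ is $L\Lambda(k^2/s_i^2)+o(1)$. Choose $\epsilon'=\epsilon/(8C_\vartheta)$. Azuma's inequality, applied to the block sums, completes the proof.
\end{proof}

\section{Zeros and mass near the band edge}\label{sec4}

The aim of this section is to show that zeros of $p_n$ reach the distance $h^2$ from the edge when $n$ is about $h^{-6/(3+2\alpha)}$. At that scale $n^b$ is about $h^{-\nu}$.

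Given $L$ and a large $m_0$, define blocks $(m_j,m_{j+1}]$ by $m_{j+1}=m_j+\lceil L/s_{m_j}\rceil$. The number of blocks in $[1,n]$, and also in $[n/2,n]$, is comparable to $n^b$. We only consider blocks in $[1,n]$ and energies with $k\le s_n$. Then $q_i=s_i$ on these blocks, independently of $k$. Put
\[
U_j(E)=B_{m_{j+1},m_j},\qquad x_j(E)=W_{q_{m_j}}X_{m_j}(E),
\]
so that $x_{j+1}=U_jx_j$. The blocks are independent.

Let $K_j$ be the largest of the norms $\lVert B_{i,i'}\rVert$, $m_j\le i'\le i\le m_{j+1}$, at $E=2$. By \eqref{azuma}, $\PP(K_j>x)\le C\exp(-c\log^2x)$ for $x\ge2$. Hence, outside an event of probability $O(1/n)$,
\begin{equation}\label{Kbound}
K_j\le K_*:=\exp\left((\log n)^{2/3}\right)\quad\text{for all blocks in }[1,n].
\end{equation}
If $0\le2-E\le4h^2$, $\delta=h^2/s_n^2$ and $K_j\delta\le1$, then Lemma~\ref{lempert} gives
\begin{equation}\label{blockpert}
\lVert B_{i,i'}(E)-B_{i,i'}(2)\rVert\le CK_j^2\delta,\qquad m_j\le i'\le i\le m_{j+1}.
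\end{equation}

\begin{prop}\label{propupper}
For every small $\epsilon>0$, almost surely, $\mu([2\cos h,2])\le\exp(-h^{-\nu+\epsilon})$ for all small dyadic $h$.
\end{prop}

\begin{proof}
Let $n=\lfloor h^{-6/(3+2\alpha)+\epsilon}\rfloor$, $\delta=h^2/s_n^2$ and $D=n^bh^{-\epsilon/2}$. Then $\delta D\le Ch^{\epsilon/2}$. Let $J$ be the last index with $m_J\le n$. Fix $\sigma<1$ so close to $1$ that $JD^{-\sigma}\le Ch^{\epsilon/4}$. By Lemmas~\ref{lemmoments}(a) and \ref{lemblock}, we can choose $L$ and then $m_0$ so that $\E\lvert U_j(2)w\rvert^{-2\sigma}\le1/4$ for all $j$ and all unit $w$.

Write $x_j=x_j(2)$. Markov's inequality shows that
\begin{equation}\label{nodrop}
\lvert x_i\rvert^2\le D2^{i-j}\lvert x_j\rvert^2,\qquad0\le i\le j\le J,
\end{equation}
outside an event of probability at most $\sum_{i\le j\le J}D^{-\sigma}2^{i-j}\le Ch^{\epsilon/4}$. Thus \eqref{Kbound} and \eqref{nodrop} hold almost surely for all small dyadic $h$.

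Fix $E\in[2\cos h,2]$, and put $y_j=x_j(E)$ and $r_j=\lvert y_j\rvert/\lvert x_j\rvert$. We prove by induction on $j<J$ that
\begin{equation}\label{ratio}
2^{-1/4}\le r_{j+1}/r_j\le2^{1/4}.
\end{equation}
We have $\lvert\det(x_0,y_0)\rvert\le C\delta\lvert x_0\rvert\lvert y_0\rvert$. Since $\det U_i(2)=1$, \eqref{blockpert} gives
\[
\lvert\det(x_{i+1},y_{i+1})-\det(x_i,y_i)\rvert\le CK_*^3\delta\lvert x_i\rvert\lvert y_i\rvert .
\]
If \eqref{ratio} holds for the indices below $j$, then by \eqref{nodrop} the sine of the angle between $x_j$ and $y_j$ is at most
\[
CK_*^3\delta\sum_{i\le j}\frac{\lvert x_i\rvert^2}{\lvert x_j\rvert^2}\frac{r_i}{r_j}\le CK_*^3\delta D\sum_{i\le j}2^{3(i-j)/4}\le CK_*^3\delta D .
\]
Since $\lVert U_j(2)^{\pm1}\rVert\le K_*$, it follows that $r_{j+1}/r_j=1+O(K_*^5\delta D)=1+o(1)$. This proves \eqref{ratio}.

By \eqref{nodrop} and \eqref{ratio}, $\lvert y_J\rvert^2\ge2^{J/2}D^{-1}\lvert y_0\rvert^2$. Hence $\lvert X_{m_J}(E)\rvert^2\ge\exp(cn^b)$ on $[2\cos h,2]$. The claim follows from $\int\lvert X_{m_J}\rvert^2d\mu=2$ and $n^b\asymp h^{-\nu+\epsilon b}$.
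\end{proof}

For the opposite direction, let $\mathcal I_h=[2\cos2h,2\cos h]$.

\begin{prop}\label{propzeros}
For every small $\epsilon>0$, almost surely, the following holds for all small dyadic $h$. There is $n_0\le h^{-6/(3+2\alpha)-\epsilon}$ such that $p_{n_0}$ has at least three zeros in $\mathcal I_h$, and
\begin{equation}\label{inner}
\sum_{j<n_0}p_j(E)^2\le\exp(h^{-\nu-\epsilon}),\qquad E\in\mathcal I_h .
\end{equation}
\end{prop}

\begin{proof}
Let $n=\lfloor h^{-6/(3+2\alpha)-\epsilon}\rfloor$ and $\delta=h^2/s_n^2$. For small $\epsilon$, $\delta$ is comparable to a positive power of $h$, and $\delta n^b\ge ch^{-\epsilon}$. Let $n_0=m_J$ be the last block endpoint not exceeding $n$. By \eqref{Kbound} and \eqref{blockpert}, the logarithm of the sum in \eqref{inner} is at most $Cn^b\log n$. Since $b<1$, this proves \eqref{inner}.

For a solution of \eqref{eigen} whose data at site $m$ do not depend on $E$, the vectors $X=(u_{i+1},u_i)^t$ satisfy
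\begin{equation}\label{wronsk}
\det(X,\partial_EX)=-\sum_{m<l\le i}u_l^2 .
\end{equation}
So their directions turn monotonically with $E$. Let $\Delta_j\ge0$ be the angle swept by $x_j(E)$ as $E$ goes from $E_1=2\cos h$ to $E_2=2\cos2h$. It suffices to show that $\Delta_J\ge4\pi$.

Write $U_j=U_j(E_1)$. By homotopy, $\Delta_{j+1}$ is the sum of two angles: the one swept by $U_jx_j(E)$, and the one swept by $U_j(E)x_j(E_2)$. We call the second one the push. It is nonnegative. Thus, if $\Delta_j\ge i\pi+\lvert I\rvert$ for an integer $i$ and an arc $I$ that starts at the direction of $x_j(E_1)$ in the sense of rotation, then
\begin{equation}\label{sweep}
\Delta_{j+1}\ge i\pi+\lvert U_jI\rvert+\text{push}.
\end{equation}
In particular, $\lfloor\Delta_j/\pi\rfloor$ is nondecreasing.

From now on we use only blocks in $[n/2,n]$. For them, Lemma~\ref{lemblock} applies with $y=0$. Fix $\sigma\in(1,2)$ so close to $1$ that $\delta^\sigma n^b\ge h^{-3\epsilon/4}$. By Lemmas~\ref{lemmoments}(a) and \ref{lemblock}, we can fix $L$ and then $K$ so that, for small $h$ and all unit $w$,
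\begin{equation}\label{twomoments}
\E\left[\left(\tfrac12\lvert U_jw\rvert^{-2}\right)^\sigma;\ \lVert U_j\rVert\le K\right]\ge2,\qquad
\E\left(2\lvert U_jw\rvert^{-2}\right)^{1/2}\le\tfrac12 .
\end{equation}
We will combine this with an elementary bound. If an arc $I$ contains the direction $w$ and $\lvert I\rvert\lVert U\rVert^2\le1/4$, then $\lvert Uw'\rvert/\lvert Uw\rvert\in[3/4,5/4]$ for all directions $w'\in I$, so
\begin{equation}\label{distortion}
\tfrac12\lvert Uw\rvert^{-2}\lvert I\rvert\le\lvert UI\rvert\le2\lvert Uw\rvert^{-2}\lvert I\rvert .
\end{equation}

Call a block good if $K_j\le K$ and, at $E=2$,
\[
s_{m_j}\sum_{m_j<i\le m_{j+1}}(e_1\cdot B_{i,m_j}w)^2\ge1/K\quad\text{for all unit }w .
\]
The left side converges in law to the quadratic form $\int_0^L\psi^2dx$, which is almost surely positive definite. After increasing $K$, each block is therefore good with probability at least $1/2$. By \eqref{blockpert}, a good block obeys the same bounds with $2K$ in place of $K$ at all $E\in\mathcal I_h$. Since $u_i^2=(e_1\cdot B_{i,m_j}w)^2/\sin s_i$ and $E_1-E_2\asymp h^2$, \eqref{wronsk} shows that its push is at least $c_0\delta$, for some $c_0>0$.

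Let $l=\lceil3\log_2(1/\delta)\rceil$. We claim that, conditionally on the past, $\lfloor\Delta_j/\pi\rfloor$ increases within the next $2l+C$ blocks with probability at least $c\delta^\sigma$. We follow an arc through five steps, using \eqref{sweep} at each block.

\emph{Step 1.} With probability at least $1/2$, the first block is good. It produces an arc of length $c_0\delta$.

\emph{Step 2.} Let $a_i$ be the length of the image of this arc after $i$ more blocks. Let $i_*$ be the first $i$ with $a_i\ge r_0:=1/(4K^2)$. By \eqref{twomoments} and \eqref{distortion}, the process $2^{-i}a_i^\sigma$ stopped at $i_*$ is a submartingale. So
\[
(c_0\delta)^\sigma\le\pi^\sigma\,\PP(i_*\le l)+2^{-l},
\]
and $\PP(i_*\le l)\ge c\delta^\sigma$.

\emph{Step 3.} Let $r_1$ be a small constant, chosen in Step 4. By Lemmas~\ref{lemmoments}(b) and \ref{lemblock}, a fixed number of further blocks maps an arc of length $r_0$ to one of length more than $\pi-r_1$, with probability at least $c$.

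\emph{Step 4.} Now let $a_i$ be the length of the image of the complementary arc after $i$ more blocks, so $a_0<r_1$. Let $i_*$ be the first $i$ at which the next block matrix $U$ has $a_i\lVert U\rVert^2>1/4$. By \eqref{twomoments} and \eqref{distortion},
\[
\E[a_i^{1/2};\ i_*\ge i]\le2^{-i}r_1^{1/2}.
\]
Since $\E\lVert U\rVert\le C$, Markov's inequality gives $\PP(i_*=i)\le C2^{-i}r_1^{1/2}$. Choose $r_1$ so that the sum over $i$ is at most $1/4$. Also $\PP(i_*\ge l,\ a_l>\delta^2)\le2^{-l}/\delta\le1/4$. So $a_l\le\delta^2$ with probability at least $1/2$.

\emph{Step 5.} With probability at least $1/2$, the next block is good. The complementary arc then has length at most $4K^2\delta^2$, while the push is at least $c_0\delta$. By \eqref{sweep}, $\Delta_j$ passes the next multiple of $\pi$. This proves the claim.

The interval $[n/2,n]$ contains at least $cn^b/\log n$ disjoint groups of $2l+C$ blocks, and $\delta^\sigma n^b/\log n\ge h^{-\epsilon/2}$. Hence $\PP(\Delta_J<4\pi)\le\exp(-ch^{-\epsilon/2})$. The Borel--Cantelli lemma finishes the proof.
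\end{proof}

\section{The spectral density and its peaks}\label{sec5}

In this section we prove Theorems~\ref{thm1} and \ref{thm2} and Corollary~\ref{cor}. For dyadic $h$, let $\tau=h^{-\kappa}$, and let $N$ be the power of $2$ in $[h^{-1/\beta},2h^{-1/\beta})$. Then \eqref{carmona} and \eqref{Gamma} apply to all $k\in[h,2h]$.

We say that $E=2\cos k\in\mathcal I_h$ is \emph{$\epsilon$-regular beyond $m$} if
\[
\bigl\lvert\log\lvert T_{j,i}(E)^{\pm1}w\rvert-\Gamma_{j,i}(k)\bigr\rvert\le\epsilon\tau
\]
for all $m\le i\le j\le N$, for $w=e_1,e_2$, and for both signs. This property depends only on $\omega_{m+1},\dots,\omega_N$. By Proposition~\ref{propLD}, for each fixed $E$ it fails with probability at most $e^{-c\tau}$. By Fubini's theorem, Markov's inequality and the Borel--Cantelli lemma, almost surely for small dyadic $h$,
\begin{equation}\label{badset}
\bigl\lvert\{k\in[h,2h]:2\cos k\text{ is not $\epsilon$-regular beyond }0\}\bigr\rvert\le e^{-c(\epsilon)\tau}.
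\end{equation}

\begin{lemma}\label{lemuniform}
Almost surely, $\limsup_{k\downarrow0}k^\kappa\lvert\log f(2\cos k)\rvert\le Q$.
\end{lemma}

\begin{proof}
We use the Remez inequality \cite[Section 5.1]{BE}. If a real polynomial of degree at most $N$ is bounded by $M$ on an interval outside a subset of relative measure $\theta\le1/2$, then it is bounded by $Me^{CN\sqrt\theta}$ on the whole interval.

Given $k\in[h,2h]$, choose a subinterval of $[h,2h]$ of length $h^2$ containing $k$, and consider the corresponding interval of energies. By \eqref{Gamma}, at its $\epsilon$-regular points the entries of $T_{N,0}$ are at most $\exp(\frac12Qk^{-\kappa}+2\epsilon\tau)$ in absolute value. By \eqref{badset}, the other points have relative measure $\theta$ with $N\sqrt\theta\to0$. Hence
\[
\log\lVert T_{N,0}(2\cos k)\rVert\le\tfrac12Qk^{-\kappa}+3\epsilon\tau .
\]
Since $\det T_{N,0}=1$, we have $\lvert\log\lvert X_N\rvert\rvert\le\log\lVert T_{N,0}\rVert$. Now apply \eqref{carmona}.
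\end{proof}

The next proposition constructs the resonances.

\begin{prop}\label{propres}
For every small $\epsilon>0$, almost surely, for all small dyadic $h$ there is $E_*=2\cos k_*\in\mathcal I_h$ such that $p_N(E_*)=0$ and
\begin{align}
\sum_{j<N}p_j(E_*)^2&\le N\exp(h^{-\nu-\epsilon}),\label{res1}\\
\lvert p_{N-1}(E_*)\rvert&\le\exp\left(-\tfrac12Qk_*^{-\kappa}+3\epsilon\tau\right).\label{res2}
\end{align}
\end{prop}

\begin{proof}
We assume $\nu+\epsilon<\kappa$. Let $\mu_N$ be the spectral measure of $\delta_1$ for the restriction of $H$ to $[1,N]$. Its atoms are the zeros of $p_N$, with masses $(\sum_{j<N}p_j^2)^{-1}$, and its orthonormal polynomials are $p_0,\dots,p_{N-1}$.

Take $n_0<N$ from Proposition~\ref{propzeros}, and let $z_1<z_2<z_3$ be consecutive zeros of $p_{n_0}$ in $\mathcal I_h$. The Chebyshev--Markov--Stieltjes inequalities \cite[Section I.5]{Freud} give
\[
\mu_N([z_1,z_3])\ge\Bigl(\sum_{j<n_0}p_j(z_2)^2\Bigr)^{-1}\ge\exp(-h^{-\nu-\epsilon}).
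\]
Since $\mu_N$ has $N$ atoms, one of them, $E_*\in\mathcal I_h$, satisfies \eqref{res1}.

This energy depends on the whole potential, so Proposition~\ref{propLD} cannot be applied to it directly. We approximate it by an energy that depends only on an initial part of the potential. Let $n_1=\lfloor\vartheta h^{-3/(2\alpha)}\rfloor$. For $\vartheta\le1$ and small $h$, we have $\Gamma_{n_1,0}(k)\asymp\vartheta^b\tau$ on $[h,2h]$. So we can fix $\vartheta$ and $\epsilon_1>0$ with
\[
2\epsilon_1\tau\le\Gamma_{n_1,0}(k)\le\epsilon\tau,\qquad k\in[h,2h].
\]
Define
\[
\mathcal S=\{E\in\mathcal I_h:\lvert X_{n_1}(E)\rvert^2\le N\exp(h^{-\nu-\epsilon})\}.
\]
By \eqref{res1}, $E_*\in\mathcal S$. No point of $\mathcal S$ is $\epsilon_1$-regular beyond $0$, so by \eqref{badset} the measure of $\mathcal S$ is at most $e^{-c_1\tau}$ for some $c_1>0$. As a sublevel set of a polynomial of degree $2n_1$, $\mathcal S$ is a union of at most $n_1$ closed intervals.

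Fix $\epsilon_2=\min(\epsilon,c_1/10)$. The left endpoints of these intervals depend only on $\omega_1,\dots,\omega_{n_1}$. By independence, they are all $\epsilon_2$-regular beyond $n_1$, except on an event of probability at most $n_1e^{-c\tau}$. So this holds almost surely for small dyadic $h$.

Let $E_0=2\cos k_0$ be the left endpoint of the interval containing $E_*$, and let $\Gamma=\Gamma_{N,n_1}(k_0)$. Then $\lvert E_*-E_0\rvert\le e^{-c_1\tau}$. Lemma~\ref{lempert}, with $D=\sqrt2e^{\epsilon_2\tau}$, gives
\[
\lVert T_{N,n_1}(E_*)-T_{N,n_1}(E_0)\rVert\le4Ne^{\Gamma+2\epsilon_2\tau-c_1\tau}.
\]
The inverses obey the same bound, because they are the adjugates. By regularity of $E_0$,
\[
\lvert T_{N,n_1}(E_*)^{-1}e_2\rvert\ge\tfrac12e^{\Gamma-\epsilon_2\tau}.
\]
Since $p_N(E_*)=0$, we have $X_{n_1}(E_*)=p_{N-1}(E_*)T_{N,n_1}(E_*)^{-1}e_2$. The left side has length $e^{o(\tau)}$, and $\Gamma\ge\frac12Qk_*^{-\kappa}-\epsilon\tau-O(1)$ by \eqref{Gamma}. This proves \eqref{res2}.
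\end{proof}

\begin{cor}\label{corpeak}
For every small $\epsilon>0$, almost surely, for all small dyadic $h$ there is an interval $J_h\subset(2\cos3h,2)$ of length $2e^{-Q\tau/16}$ with
\[
\mu(J_h)\ge(4N)^{-1}\exp(-h^{-\nu-\epsilon}).
\]
\end{cor}

\begin{proof}
Let $\psi=(p_0(E_*),\dots,p_{N-1}(E_*),0,0,\dots)$, and let $J_h$ be centered at $E_*$. Then $\psi_1=1$ and $(H-E_*)\psi=p_{N-1}(E_*)\delta_{N+1}$. Since $\kappa<2$, \eqref{res2} gives $\lvert p_{N-1}(E_*)\rvert\le\frac12e^{-Q\tau/16}$ when $\epsilon$ and $h$ are small. If $P$ is the spectral projection of $H$ onto $J_h$, then $\lVert(1-P)\psi\rVert\le1/2$. Therefore
\[
1=\langle\delta_1,\psi\rangle\le\mu(J_h)^{1/2}\lVert\psi\rVert+\tfrac12,
\]
and \eqref{res1} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Continuity and positivity were proved in Lemma~\ref{lemtail}. If $2\cos k\in\mathcal I_h$ is $\epsilon$-regular beyond $0$, then \eqref{carmona} and \eqref{Gamma} give
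\[
\lvert\log f(2\cos k)+Qk^{-\kappa}\rvert\le3\epsilon\tau .
\]
Summing \eqref{badset} over dyadic scales proves (a). Together with Lemma~\ref{lemuniform}, this also identifies the $\liminf$ in (b).

At the energy $E_*$ of Proposition~\ref{propres}, we have $\lvert X_N\rvert=\lvert p_{N-1}\rvert$. So \eqref{carmona} and \eqref{res2} give $\log f(E_*)\ge Qk_*^{-\kappa}-7\epsilon\tau$. Since $\epsilon$ is arbitrary, the $\limsup$ is at least $Q$. Lemma~\ref{lemuniform} gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For dyadic $h$, the two bounds are Proposition~\ref{propupper} and Corollary~\ref{corpeak}. Monotonicity in $h$ extends them to all small $h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $p>1$, H\"older's inequality gives $\lVert f\rVert_p\ge\mu(J_h)\lvert J_h\rvert^{1/p-1}$. The right side tends to infinity when $\nu+\epsilon<\kappa$.

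The Szeg\H o integral equals $\int_0^\pi\log f(2\cos k)\,dk$. Its positive part is finite because $f\in L^1$. By Theorem~\ref{thm1} at both edges, its negative part is finite exactly when $\kappa<1$, that is, when $\alpha>3/4$.
\end{proof}

\section{Dispersive decay}\label{sec6}

We first deduce the slow decay for $\alpha<3/2$ from the preceding results.

\begin{proof}[Proof of Theorem~\ref{thm3}(b)]
The function $\langle\delta_1,e^{-itH}P_\ac\delta_1\rangle$ is the Fourier transform of $f$. Using the Fej\'er kernel,
\[
2R(T)\ge\iint\left(\frac{\sin(T(E-E')/2)}{T(E-E')/2}\right)^2f(E)f(E')\,dE\,dE' .
\]
Let $h$ be the largest dyadic number with $e^{Q\tau/16}\ge T$, so that $h^{-\kappa}\asymp\log T$. On $J_h\times J_h$ the kernel is at least $1/2$. By Corollary~\ref{corpeak}, for large $T$,
\[
R(T)\ge\tfrac14\mu(J_h)^2\ge\exp\left(-C(\log T)^{(\nu+\epsilon)/\kappa}\right).
\]

For the upper bound, define $h$ by $4Qh^{-\kappa}=\log T$, and split $f$ at $\lvert E\rvert=2\cos h$. By Theorem~\ref{thm2} at both edges, the outer part has integral at most $2\exp(-h^{-\nu+\epsilon})$. By Theorem~\ref{thm1}, the inner part is bounded by $\exp(2Qh^{-\kappa})=T^{1/2}$. Its integral is at most $1$, so its squared $L^2$ norm is at most $T^{1/2}$. Plancherel's theorem gives
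\[
R(T)\le8\exp(-2h^{-\nu+\epsilon})+4\pi T^{-1/2}.
\]
Since $\nu/\kappa=4\alpha/(3+2\alpha)<1$, the result follows.
\end{proof}

From now on, $\alpha>3/2$. We follow the Wiener algebra approach of \cite{EKT}, but with hypotheses on the tail sums
\[
g_n=\sum_{m\ge n}V_m
\]
instead of on $V$. Conditions on tail sums are familiar from the theory of Jost functions, see \cite{DS}. By Hoeffding's inequality and the Borel--Cantelli lemma, $g_n=O(n^{1/2-\alpha}\log n)$ almost surely. Hence
\begin{equation}\label{tails}
\sum_{n=1}^\infty\left(\lvert g_n\rvert+ng_n^2\right)<\infty .
\end{equation}
Let $\mathcal A$ be the algebra of functions on $\lvert z\rvert=1$ with absolutely summable Fourier coefficients.

\begin{prop}\label{propjost}
If \eqref{tails} holds, then \eqref{eigen} with $E=z+z^{-1}$ has a solution $(v_n(z))_{n\ge0}$ with $v_n\in\mathcal A$ and $\lVert v_n-z^n\rVert_{\mathcal A}\to0$.
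\end{prop}

\begin{proof}
Put $Y_n=S(-g_{n+1})(u_{n+1},u_n)^t$, whose second component is $u_n$. Since $V_n=g_n-g_{n+1}$, equation \eqref{eigen} becomes $Y_n=S(-g_n)A(E)S(g_n)Y_{n-1}$. Equivalently,
\begin{equation}\label{dirac}
Y_{n-1}=\left(A(E)^{-1}-g_n\Sigma+g_n^2e_1e_2^t\right)Y_n,\qquad\Sigma=\begin{pmatrix}-1&E\\0&1\end{pmatrix}.
\end{equation}
The vectors $w_\pm=(z^{\pm1},1)^t$ satisfy $A(E)w_\pm=z^{\pm1}w_\pm$ and $\Sigma w_\pm=w_\mp$. Let
\[
\Phi_{n,m}=(A(E)^{-1}-g_{n+1}\Sigma)\cdots(A(E)^{-1}-g_m\Sigma).
\]
The components of $\Phi_{n,m}w_+$ are Laurent polynomials of degree at most $m-n+1$, with norms at most $\prod_j(1+\lvert g_j\rvert)$. The limit $Y_n^0=\lim_{m\to\infty}z^m\Phi_{n,m}w_+$ exists in $\mathcal A^2$, and
\[
\lVert Y_n^0-z^nw_+\rVert_{\mathcal A}\le C\sum_{j>n}\lvert g_j\rvert,
\]
where $C$ now depends on the potential.

We have $e_1=(w_+-w_-)/(z-z^{-1})$, and $\Phi_{n,m}w_-$ is obtained from $\Phi_{n,m}w_+$ by replacing $z$ with $z^{-1}$. Also $(z^j-z^{-j})/(z-z^{-1})$ has norm $\lvert j\rvert$. Hence $\lVert\Phi_{n,m-1}e_1\rVert_{\mathcal A}\le Cm$ for $0\le n<m$. By \eqref{tails}, the Volterra equation
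\[
Y_n=Y_n^0+\sum_{m>n}g_m^2\,\Phi_{n,m-1}e_1\,(e_2^tY_m)
\]
can be solved by iteration. The solution is bounded in $\mathcal A^2$, satisfies \eqref{dirac}, and obeys $\lVert Y_n-Y_n^0\rVert_{\mathcal A}\to0$. Take $v_n=e_2^tY_n$.
\end{proof}

\begin{lemma}\label{lemnonres}
Almost surely, $v_0(z)\ne0$ for all $\lvert z\rvert=1$.
\end{lemma}

\begin{proof}
For $z=e^{ik}\ne\pm1$, constancy of the Wronskian gives $v_1\overline{v_0}-\overline{v_1}v_0=2i\sin k$, so $v_0\ne0$.

Let $z=1$; the case $z=-1$ follows by symmetry. The solution $v$ is the only one that tends to $1$, so $v_j$ depends only on the $\omega_m$ with $m>j$. With $u_j=p_{j-1}(2)$, we have
\[
v_0=u_{j+1}v_j-u_jv_{j+1}=\bigl((2-V_j)u_j-u_{j-1}\bigr)v_j-u_jv_{j+1}.
\]
Fix all variables except $\omega_j$, and suppose that $u_j\ne0$. If $v_0$ vanished for two values of $\omega_j$, we would get $v_j=0$ and then $v_{j+1}=0$, which is impossible.

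Given $\omega_1,\dots,\omega_i$, either $u_{i+1}\ne0$, or $u_{i+2}=-u_i\ne0$ whatever the value of $\omega_{i+1}$. Therefore $\PP(v_0(1)=0\mid\omega_1,\dots,\omega_i)$ is at most the mass of the largest atom of the law of $\omega_1$, which is less than $1$. This holds for every $i$, so L\'evy's zero--one law shows that the event has probability zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}(a)]
For $z=e^{ik}$ with $0<k<\pi$, comparison of initial values gives
\[
p_{n-1}(2\cos k)=\frac{\Im(v_n\overline{v_0})}{\sin k}.
\]
Thus $\lvert W_kX_n\rvert^2\to\lvert v_0\rvert^2/\sin k$ locally uniformly. By \eqref{truncated}, $\mu$ is purely absolutely continuous on $(-2,2)$, with $f(2\cos k)=\sin k/(\pi\lvert v_0\rvert^2)$. Since the essential spectrum is $[-2,2]$, it follows that
\[
\langle\delta_n,e^{-itH}P_\ac\delta_m\rangle=\frac2\pi\int_0^\pi e^{-2it\cos k}\,\frac{\Im(v_n\overline{v_0})\,\Im(v_m\overline{v_0})}{\lvert v_0\rvert^2}\,dk .
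\]
By Proposition~\ref{propjost}, Lemma~\ref{lemnonres} and Wiener's lemma, the last factor is bounded in $\mathcal A$, uniformly in $n$ and $m$. The second and third derivatives of $\cos k$ have no common zero. So van der Corput's lemma gives
\[
\sup_{j\in\mathbb Z}\left\lvert\int_0^\pi e^{-2it\cos k+ijk}\,dk\right\rvert\le C\lvert t\rvert^{-1/3}.
\]
Summing over the Fourier series proves \eqref{disp}.
\end{proof}

\end{document}
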